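\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\let\le\leqslant
\let\ge\geqslant

\title{On the Stokes conjecture for gravity waves on a polytropic gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
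\subjclass[2020]{35R35, 35M12, 76H05, 76B15}

\begin{document}

\begin{abstract}
Stokes predicted in 1880 that the crest of an extreme irrotational gravity wave is a corner of $120^\circ$. This is a theorem for incompressible fluids, and Du and Yang extended it to compressible liquids. In both cases the Mach number vanishes at the crest and the blow-up limit is harmonic.

We show that the prediction fails for a gas, and we find the law that replaces it. For the pressure law $p\propto\rho^\gamma$ with a physical vacuum boundary, and for every $\gamma>1$, we give a corner flow in closed form with opening angle
\[
\arccos\Bigl(-\frac{\gamma}{2\gamma-1}\Bigr),
\]
and we construct solitary waves over localized topography that have this crest. For $\gamma>2$ we prove that this corner forms at every stagnation point where the flow obeys the natural scale-invariant bounds and the surface has a tangent on one side. Neither symmetry nor a bound on the Mach number is assumed. For $1<\gamma<2$, in contrast, there are shock-free corner flows with a continuum of angles.

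The blow-up equation is quasilinear and of mixed type. We treat it by unique continuation from the vacuum boundary across the sonic line, combined with two algebraic quantities whose signs are preserved across a homogeneous flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and setting}

Stokes \cite{St} argued that a steady irrotational water wave with a stagnation point on its surface has a corner of $120^\circ$ there. Proofs were given in \cite{AFT,Pl,VW}. Du and Yang \cite{DY} asked whether the same corner forms when the fluid is compressible. They proved that it does for a \emph{liquid}, that is, when the density on the free surface is positive. The sound speed is then bounded below, so compressibility disappears in the blow-up at the crest.

The other standard model of a compressible free surface is a \emph{gas}, whose density vanishes on the surface. It describes a polytropic atmosphere or the outer layer of a star. This paper concerns the following question.

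\begin{question*}
\emph{Which corner forms at the crest of an extreme irrotational gravity wave on a gas?}
\end{question*}

\subsection{The Euler equations for a gas under gravity}

Consider a steady planar flow with velocity $\nabla\varphi=(u,w)$, density $\rho$ and pressure $p\propto\rho^\gamma$, where $\gamma>1$. Let $x$ be the horizontal coordinate, let $y$ point \emph{downwards}, and choose units in which $g=1$. Put
\[
N=\frac1{\gamma-1}.
\]
If $h$ is the enthalpy, then $\rho=h^N$ up to a constant factor, and the squared sound speed is $h/N$. After a vertical translation, the Euler equations reduce to Bernoulli's law and conservation of mass:
\begin{equation}\label{euler}
h=y-\tfrac12|\nabla\varphi|^2,\qquad \operatorname{div}(h^N\nabla\varphi)=0 .
\end{equation}

\subsection{A free boundary problem of mixed type}

The gas lies below the surface $\Gamma=\{y=\eta(x)\}$. With $h$ defined by \eqref{euler}, the problem is
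\begin{equation}\label{fbp}
\left\{
\begin{aligned}
&\cN(\varphi):=h\Delta\varphi+N\nabla h\cdot\nabla\varphi=0,\quad h>0&&\text{in }\{y>\eta(x)\},\\
&h=0,\quad \nabla h\ne0&&\text{on the smooth part of }\Gamma .
\end{aligned}
\right.
\end{equation}
The requirement $\nabla h\neq0$ is the \emph{physical vacuum} condition. For solutions that are $C^2$ up to $\Gamma$, the equation gives $\nabla h\cdot\nabla\varphi=0$ on $\Gamma$, so the kinematic condition holds automatically. The stream function is defined by $\nabla\psi=(-\rho w,\rho u)$ and $\psi|_\Gamma=0$. It satisfies $\operatorname{div}(\rho^{-1}\nabla\psi)=0$.

\subsection{The Mach number near a stagnation point}

On $\Gamma$ we have $|\nabla\varphi|^2=2y$, so stagnation points of the surface lie at $y=0$. We place one at the origin. The problem \eqref{fbp} is invariant under the rescaling
\begin{equation}\label{scale}
\varphi_\lambda(x,y)=\lambda^{-3/2}\varphi(\lambda x,\lambda y),\qquad \eta_\lambda(x)=\lambda^{-1}\eta(\lambda x),
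\end{equation}
and so is the squared Mach number $M^2=N|\nabla\varphi|^2/h$. Blow-up limits therefore solve the full nonlinear equation. Moreover, $M\to\infty$ at every point of $\Gamma$ where the gas moves, so the equation is hyperbolic next to the surface.

\section{Main results and overview of the approach}

\subsection{Main results}

Set
\[
n=2N+1=\frac{\gamma+1}{\gamma-1},\qquad
\kappa=\frac1{\sqrt{n+2}}=\sqrt{\frac{\gamma-1}{3\gamma-1}},
\]
and define, using the principal branch,
\begin{equation}\label{star}
\varphi_*(x,y)=\frac23\sqrt{\frac{2}{n(N+2)}}\;\operatorname{Im}\,\bigl(y+i\sqrt n\,x\bigr)^{3/2}
\qquad\text{in }\{y>\kappa|x|\}.
\end{equation}
The opening angle of this wedge is
\[
\Theta(\gamma)=2\arctan\frac1\kappa=\arccos\Bigl(-\frac{\gamma}{2\gamma-1}\Bigr)\in(120^\circ,180^\circ).
\]

\begin{maintheorem}\label{A}
Let $\gamma>1$.
\begin{enumerate}
\item[(i)] The function $\varphi_*$ solves \eqref{fbp} with $\eta(x)=\kappa|x|$.
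\item[(ii)] There is a solution of \eqref{fbp} with $u>0$ away from the origin, in a layer $\{\eta(x)<y<b(x),\ x\in\R\}$ over a smooth impermeable bed, with the following properties. It is smooth up to the boundary except at the origin. For $|x|\le1$ it coincides with $\varphi_*$. For $|x|\ge4$ the surface and the bed are horizontal and the flow is a uniform stream.
\end{enumerate}
\end{maintheorem}

Thus the $120^\circ$ law is false for every polytropic gas. Some values of $\Theta$ are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\caption{The crest angle, and the squared Mach number below the crest}\label{tab}
\begin{tabular}{@{}lcccccc@{}}
\toprule
$\gamma$ & $7/5$ & $5/3$ & $2$ & $3$ & $7$ & liquid \cite{DY}\\
\midrule
crest angle & $141.1^\circ$ & $135.6^\circ$ & $131.8^\circ$ & $126.9^\circ$ & $122.6^\circ$ & $120^\circ$\\
$M^2$ on $\{x=0\}$ & $10/7$ & $6/5$ & $1$ & $2/3$ & $2/7$ & $0$\\
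\bottomrule
\end{tabular}
\end{table}

\begin{remark}
As $\gamma\to\infty$, the function $\varphi_*$ tends to the corner flow of Stokes. For $\gamma>2$ it is transonic, with a subsonic core between two supersonic layers. For $\gamma<2$ it is supersonic everywhere.
\end{remark}

We next ask whether the angle $\Theta(\gamma)$ is forced. Write $r=\sqrt{x^2+y^2}$.

\begin{definition}\label{reg}
Let $\varphi\not\equiv0$ solve \eqref{fbp} in a connected set $\{|x|<r_0,\ \eta(x)<y<r_1\}$, where $\eta(0)=0$. The origin is a \emph{regular stagnation point} if $\eta$ and $\varphi$ are smooth up to $\Gamma$ away from the origin and, for some constants $c,C_k>0$ and all $k\ge0$,
\begin{equation}\label{bounds}
|\nabla^k\varphi|\le C_kr^{3/2-k},\quad |\eta^{(k)}(x)|\le C_k|x|^{1-k},\quad h\ge c\,(y-\eta(x)),\quad u\ge0 .
\end{equation}
\end{definition}

These conditions are invariant under \eqref{scale}. They involve no smallness, no symmetry and no restriction on the Mach number.

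\begin{maintheorem}\label{B}
Let the origin be a regular stagnation point, and suppose that $\eta(x)/|x|$ has a limit as $x\to0$ from one side.
\begin{enumerate}
\item[(i)] For every $\gamma>1$, this limit is positive.
\item[(ii)] If $\gamma>2$, then $\eta'(x)\to\pm\kappa$ as $x\to0^\pm$, and $\varphi_\lambda\to\varphi_*$ in $C^\infty_{\rm loc}(\{y>\kappa|x|\})$ as $\lambda\to0^+$. In particular, the surface has a symmetric corner of angle $\Theta(\gamma)$.
\end{enumerate}
\end{maintheorem}

The exponent $\gamma=2$ is a true threshold for homogeneous flows.

\begin{definition}
A \emph{corner flow with slopes $\kappa_\pm>0$} is a solution of \eqref{fbp} with $\eta(x)=\kappa_\pm|x|$ for $\pm x\ge0$ that is homogeneous of degree $3/2$, is $C^2$ in the closed wedge minus the origin, and has $u\ge0$.
\end{definition}

\begin{maintheorem}\label{C}
If $\gamma>2$, then $\varphi_*$ is the only corner flow. If $1<\gamma<2$, then for every $\kappa'$ sufficiently close to $\kappa$ there is a corner flow with $\kappa_+=\kappa_-=\kappa'$.
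\end{maintheorem}

\begin{remark}
We point out what is not proved. Theorem~\ref{B} assumes the bounds \eqref{bounds} and one tangent, whereas the elliptic theory of \cite{VW,DY} needs neither higher derivative bounds nor a tangent. The bed in Theorem~\ref{A}(ii) is produced by the construction and is not prescribed. For $\gamma\le2$ we do not know whether $\varphi_*$ is the only corner flow of class $C^\infty$.
\end{remark}

\subsection{Ideas of the proof}

For the corner flow of Stokes, the position is a quadratic function of the velocity. The same ansatz turns out to solve the nonlinear equation, and it gives \eqref{star}.

Since the equation changes type, we do not use a monotonicity formula to show that blow-ups are homogeneous. We use instead that a vacuum boundary determines the whole Taylor series of the flow. Along a straight side, the scaling derivative
\[
v=x\varphi_x+y\varphi_y-\tfrac32\varphi
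\]
vanishes to infinite order. We propagate the identity $v=0$ in the angular variable, through supersonic, sonic and subsonic regions.

This propagation could stop at a characteristic ray. Homogeneous flows are orbits of a polynomial vector field in $\R^3$, and characteristic rays are its equilibria. The discriminant of the linearization at every such equilibrium has the sign of $2-\gamma$. For $\gamma>2$ the equilibria are foci, which no $C^2$ flow can reach. For $\gamma<2$ the flow $\varphi_*$ passes through a node, and this produces the continuum of angles.

Finally, we find two functions $W$ and $Z$ that vanish on $\varphi_*$. For any other corner flow they have equal signs near the right side and opposite signs near the left side. Their evolution equations exclude this when there is no characteristic ray.

\subsection{History and background}

The incompressible conjecture was proved by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{Pl}. The blow-up approach was developed by V\u{a}rv\u{a}ruc\u{a} \cite{V} and by V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW}; its growth hypothesis was recently removed in \cite{DYZ}. The closest work to ours is that of Du and Yang \cite{DY} on liquids. Ramadan and Walsh \cite{RW} constructed smooth steady waves on a compressible liquid. All these results concern elliptic equations. For gases, the theory of the physical vacuum has concentrated on the evolution problem \cite{CS,JM}. We know of no earlier study of extreme crests in this setting.

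Several of our tools are borrowed. The study of self-similar gas flows through the singular points of an ordinary differential equation goes back to Guderley \cite{G}; see \cite{MRRS,JLM} for recent examples. Appendix~\ref{appA} follows the approximation scheme for Fuchsian hyperbolic equations in \cite{BL,ABIL}. The elliptic part of Appendix~\ref{appB} is a logarithmic convexity argument in the manner of Agmon and Nirenberg \cite{AN}.

\section{Notation and preliminaries}

We use polar coordinates $(x,y)=r(\sin\beta,\cos\beta)$. ``Homogeneous'' means homogeneous of degree $3/2$ when applied to a potential. A function is \emph{flat} on a curve if it vanishes there to infinite order. Note that $\gamma>2$ means $N<1$. The reflection $\varphi(x,y)\mapsto-\varphi(-x,y)$ preserves \eqref{fbp} and the condition $u\ge0$.

In expanded form,
\begin{equation}\label{expanded}
\cN(\varphi)=(h\delta_{ij}-N\varphi_i\varphi_j)\varphi_{ij}+N\varphi_y .
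\end{equation}
With $D=\nabla\varphi\cdot\nabla$, the linearization of $\cN$ at $\varphi$ is
\[
Lv=L_0v-(\Delta\varphi)Dv-ND^2v,\qquad L_0v=h\Delta v+N\nabla h\cdot\nabla v .
\]

\begin{lemma}\label{indicial}
Let $s$ be a defining function of a smooth arc. Let $\varphi$ be smooth up to the arc, with $h=0$ and $Ds=0$ there. If $v=fs^l$ with $f$ smooth and $l\ge1$, then $Lv$ and $L_0v$ both equal
\[
l(l-1+N)(\nabla h\cdot\nabla s)\,f\,s^{l-1}+O(s^l).
\]
If $l\ge2$, so does $\cN(\varphi+v)-\cN(\varphi)$. In particular, if $\nabla h\ne0$ on the arc, then a smooth solution of $Lv=0$ or $L_0v=0$ that vanishes on the arc is flat there.
\end{lemma}

\begin{proof}
The formula for $L_0v$ follows from $h|\nabla s|^2=(\nabla h\cdot\nabla s)s+O(s^2)$. Since $D$ is tangent to the arc, $Dv$ and $D^2v$ are $O(s^l)$. For $l\ge2$, adding $v$ to $\varphi$ changes $h$ by $h_1=-Dv-|\nabla v|^2/2=O(s^l)$, and
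\[
\cN(\varphi+v)-\cN(\varphi)=L_0v+h_1\Delta(\varphi+v)+N\nabla(\varphi+v)\cdot\nabla h_1 .
\]
The last two terms are $O(s^l)$, because $\nabla(\varphi+v)$ is also tangent. The final statement follows by induction on $l$.
\end{proof}

\begin{lemma}\label{upos}
Let $\varphi$ be a $C^2$ solution with $h>0$ and $u\ge0$ in an open set containing the sector $\{r>0,\ \beta_1\le\beta<\beta_2\}$. If $\varphi$ is homogeneous and not identically zero in the sector, then $u>0$ there.
\end{lemma}

\begin{proof}
At a zero of $u$ we have $\varphi_{xx}=\varphi_{xy}=0$, and homogeneity gives $\varphi_{yy}=w/(2y)$. Then \eqref{expanded} reads $nhw/(2y)=0$, so $\nabla\varphi=0$. Write $\varphi=r^{3/2}f(\beta)$. The second order equation for $f$ is regular where $f=f'=0$, and it has the solution $f\equiv0$. Hence the set $\{f=f'=0\}$ is open and closed in $[\beta_1,\beta_2)$, so it is empty.
\end{proof}

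We shall also use the stable manifold theorem in the following form \cite{F}. Suppose that a smooth vector field in $\R^3$ has a curve of equilibria, at each of which there is one positive and one negative eigenvalue. Then the orbits converging to a given equilibrium form locally a smooth curve through it. This curve is tangent to the stable eigenvector, and it depends continuously in $C^1$ on the equilibrium.

\section{The explicit corner and extreme waves}

\begin{proposition}\label{explicit}
The function $\varphi_*$ is a corner flow with $\kappa_\pm=\kappa$.
\end{proposition}

\begin{proof}
Put $\Lambda=(N+2)/2$. Differentiating \eqref{star} gives $u>0$ and $\Lambda(u+i\sqrt n\,w)^2=y+i\sqrt n\,x$. Thus
\begin{equation}\label{quad}
x=2\Lambda uw,\qquad y=\Lambda(u^2-nw^2),\qquad h=\frac{N+1}2\bigl(u^2-(n+2)w^2\bigr).
\end{equation}
Hence $h>0$ exactly when $|w|<\kappa u$, that is, when $y>\kappa|x|$. The map $(u,w)\mapsto(x,y)$ is a local diffeomorphism, so $\nabla h\neq0$ on the sides. With $\mathcal J=2\Lambda(u^2+nw^2)$ we have
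\[
u_x=\frac{nw}{\mathcal J},\qquad u_y=w_x=\frac u{\mathcal J},\qquad w_y=-\frac w{\mathcal J}.
\]
It follows that $\Delta\varphi_*=2Nw/\mathcal J$, $Du=(n+1)uw/\mathcal J$ and $Dw=(u^2-w^2)/\mathcal J$. Therefore
\[
Dh=\frac{(N+1)w}{\mathcal J}\bigl((n+1)u^2-(n+2)(u^2-w^2)\bigr)=-\frac{2hw}{\mathcal J},
\]
and $h\Delta\varphi_*+NDh=0$.
\end{proof}

By \eqref{quad}, the Mach number of $\varphi_*$ satisfies $M^2=\frac2\gamma\,(u^2+w^2)/(u^2-\kappa^{-2}w^2)$.

\begin{proposition}\label{layer}
Let $\eta$ be smooth, concave and nondecreasing on $(0,\infty)$, equal to $\kappa x$ for $x\le2$ and constant for $x\ge3$. For some $\delta>0$ there is a smooth solution of \eqref{fbp} with $u>0$ on $\{x\ge\frac12,\ 0\le y-\eta(x)\le\delta\}$. It equals $\varphi_*$ for $x\le1$, and it is a uniform stream for $x\ge4$.
\end{proposition}

\begin{proof}
Put $s=y-\eta(x)$. On $\{s=0\}$ prescribe $\nabla\varphi=\sqrt{2\eta}\,\mathbf t$, where $\mathbf t$ is the unit tangent pointing to the right, and fix the additive constant so that $\varphi=\varphi_*$ for $x\le2$. Any smooth function with these data satisfies $h=0$, $Ds=0$ and $\cN(\varphi)=0$ on the surface. Since $\nabla h=(0,1)-D\nabla\varphi$, it also satisfies
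\[
\nabla h\cdot\nabla s=1-\frac{2\eta\eta''}{1+\eta'^2}\ge1\qquad\text{on }\{s=0\}.
\]
By Lemma~\ref{indicial}, these data determine a unique formal solution $\sum_l f_l(x)s^l$, and the recursion is local in $x$. It is the Taylor series of $\varphi_*$ for $x\le2$, and of the uniform stream $\sqrt{2\eta(3)}\,x+\mathrm{const}$ for $x\ge3$.

Borel's lemma and a partition of unity give a smooth $\varphi^a$ with this Taylor series, equal to $\varphi_*$ for $x\le\frac32$ and to the uniform stream for $x\ge\frac72$. Then $\cN(\varphi^a)$ is flat on $\{s=0\}$ and supported in $\frac32\le x\le\frac72$. In Appendix~\ref{appA} we construct a smooth flat function $v$, supported in $1\le x\le4$, such that $\cN(\varphi^a+v)=0$ for small $s$. After decreasing $\delta$, the function $\varphi^a+v$ has $u>0$ and $h\ge cs$.
\end{proof}

\section{A dynamical system for homogeneous flows}

\subsection{Reduction to a vector field}

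Let $\varphi$ be a homogeneous $C^2$ solution in a sector, with $u>0$. The quantities
\[
t=\frac wu,\quad X=\frac x{u^2},\quad Y=\frac y{u^2},\quad H=\frac h{u^2}=Y-\frac{1+t^2}2,\quad J=Y-tX
\]
are $C^1$ functions of $\beta$, and $X/Y=\tan\beta$. By homogeneity,
\[
\varphi=\tfrac23u^3(X+tY),\qquad \psi=\frac{u^{2N+3}H^NJ}{N+3/2}+\mathrm{const}.
\]
Substitute these expressions in $\mathrm d\varphi=u\dd x+w\dd y$ and $\mathrm d\psi=\rho(u\dd y-w\dd x)$. The terms containing $\mathrm du$ cancel, and we obtain
\begin{equation}\label{forms}
\mathrm dX+t\dd Y=2Y\dd t,\qquad 2NJ\dd H=H\bigl(n\dd J+(n+2)X\dd t\bigr).
\end{equation}
Conversely, consider a $C^1$ curve parametrized by $\beta=\arctan(X/Y)$ that satisfies \eqref{forms} and $H>0$. It defines a homogeneous $C^2$ solution through $u=\sqrt{y/Y}$ and $w=tu$.

The first relation in \eqref{forms} gives
\begin{equation}\label{dJ}
\mathrm dJ=(1+t^2)\dd H-(X+2tH)\dd t .
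\end{equation}
The second relation then becomes $S\dd H+2HE\dd t=0$, where
\begin{equation}\label{SE}
\begin{aligned}
E&=X-ntH,\\
S&=nH(1+t^2)-2NJ=H(1+n^2t^2)-N(1+t^2)+2NtE .
\end{aligned}
\end{equation}
We therefore introduce the polynomial vector field $\cV$ given by
\begin{equation}\label{V}
\dot t=S,\qquad \dot H=-2HE,\qquad \dot X=(2H+1)S+2tHE ,
\end{equation}
and we denote its time by $\tau$. Then $\dot Y=tS-2HE$, and
\begin{equation}\label{Sigma}
\Sigma:=Y\dot X-X\dot Y=(2HY+J)S+2H(X+tY)E=2H(X^2+Y^2)-2NJ^2 .
\end{equation}
The last expression is a positive multiple of $h-N(\varphi_\beta/r)^2$. So $\Sigma=0$ exactly on the characteristic rays.

Suppose that $H>0$. If $(S,E)\ne0$, the two relations \eqref{forms} are independent, so the tangent to the curve is a multiple of $\cV$. Since $\mathrm d\beta$ does not vanish on this tangent, we get $\Sigma\neq0$ and
\begin{equation}\label{ddbeta}
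\frac{\mathrm d}{\mathrm d\beta}=\frac{X^2+Y^2}{\Sigma}\,\cV .
\end{equation}
Consequently, characteristic rays correspond to points of the curve of equilibria
\[
\cS=\{S=E=0\}=\Bigl\{H=\frac{N(1+t^2)}{1+n^2t^2},\ X=ntH\Bigr\}.
\]

\subsection{Two pairs of identities}

\begin{lemma}\label{disc}
Along $\cV$,
\begin{equation}\label{matrix}
\begin{pmatrix}\dot S\\ \dot E\end{pmatrix}
=\begin{pmatrix}(n^2+3n-2)tH+2NE&-2H(1+t^2)\\ 1+(2-n)H&2(n+1)tH\end{pmatrix}
\begin{pmatrix}S\\E\end{pmatrix}.
\end{equation}
On $\cS$ this matrix has trace $2n(N+3)tH$, and the discriminant of its characteristic polynomial is
\begin{equation}\label{discr}
\frac{4nH^2}{N}\,(N-1)\bigl(2+n(N+1)(N+2)t^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{SE} along \eqref{V} gives \eqref{matrix}. On $\cS$ we have
\[
N(1+t^2)\bigl(1+(2-n)H\bigr)=H\bigl(n(1-N)+(2N^2+5N+1)t^2\bigr),
\]
and the diagonal entries differ by $2(2N^2+3N-1)tH$. Formula \eqref{discr} now follows from
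\[
N(2N^2+3N-1)^2-2(2N^2+5N+1)=(N-1)\,n^2(N+1)(N+2).\qedhere
\]
\end{proof}

Next define
\[
W=(1-nt^2)X-2tY,\qquad Z=(N+2)H-(N+1)J,\qquad q=1-N+n(N+1)t^2 .
\]
Direct substitution gives
\begin{equation}\label{alg}
\begin{gathered}
W=\bigl(1-(n+2)t^2\bigr)X-2tJ,\qquad W+2tZ=(1+t^2)(X-2\Lambda t),\\
(N+1)S=qH+2NZ .
\end{gathered}
\end{equation}
The functions $(t,W,Z)$ are global coordinates. By \eqref{quad}, the flow $\varphi_*$ lies on the curve
\[
\cC=\{W=Z=0\}=\{X=2\Lambda t,\ Y=\Lambda(1-nt^2)\}.
\]

\begin{lemma}\label{WZ}
Along $\cV$,
\begin{equation}\label{Zdot}
\dot Z=-(N+1)HW+2(NX+ntH)Z .
\end{equation}
At a point where $W=0$, write $(X,Y)=\mu(2t,1-nt^2)$. Then
\begin{equation}\label{Wdot}
\dot W=-\frac{8N\mu\,t^2(3-nt^2)}{1+t^2}\,Z .
\end{equation}
In particular, $\cC$ is invariant under $\cV$.
\end{lemma}

\begin{proof}
By \eqref{dJ} and \eqref{V},
\[
\dot Z=2HE\bigl((N+1)t^2-1\bigr)+(X+2tH)(qH+2NZ).
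\]
Moreover, by \eqref{alg},
\begin{align*}
2E\bigl((N+1)t^2-1\bigr)+(X+2tH)q&=-(N+1)\bigl(1-(n+2)t^2\bigr)X+2(N+2)tH\\
&=-(N+1)W+2tZ .
\end{align*}
This proves \eqref{Zdot}. Next, $\dot X=2YS-t\dot Y$ gives
\[
\dot W=-2ntS(X+tY)-t(3-nt^2)\dot Y .
\]
On $\{W=0\}$ put $\nu=1+2n\mu$. There we have
\begin{gather*}
X+tY=\mu t(3-nt^2),\qquad 2H=2\mu-1-\nu t^2,\\
J=\mu\bigl(1-(n+2)t^2\bigr),\qquad Z=(\mu-\Lambda)(1+t^2).
\end{gather*}
Hence $\dot W=-t(3-nt^2)(\nu tS-2HE)$, and
\[
\nu tS-2HE=2N\mu t\bigl((n+2)(2H+\nu t^2)-\nu\bigr)=8N\mu t(\mu-\Lambda).\qedhere
\]
\end{proof}

\subsection{Vacuum, characteristic and sonic rays}

\begin{lemma}\label{side}
Let $\varphi$ be a homogeneous solution, of class $C^2$ up to a physical vacuum boundary $\{y=\kappa_\pm|x|,\ \pm x>0\}$ with $\kappa_\pm>0$ and $u>0$. Put $m_\pm=1-(n+2)\kappa_\pm^2$. Then $\Sigma>0$ near this side, and on approaching it
\[
W\to m_\pm X,\qquad Z/H\to m_\pm/2 ,
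\]
where the boundary value of $X$ has the sign $\pm$. If $m_\pm=0$, then $W=Z=0$ near the side.
\end{lemma}

\begin{proof}
On the side, $t=\pm\kappa_\pm$, $H=J=0$ and $H'\neq0$, where the prime denotes $\mathrm d/\mathrm d\beta$. Divide the second relation in \eqref{forms} by $H$ and pass to the limit. This gives $J'=-(n+2)Xt'$. By \eqref{dJ}, $(1+t^2)H'=-(n+1)Xt'$. Hence
\[
\frac JH\to\frac{(n+2)(1+t^2)}{n+1}.
\]
The stated limits follow from the definition of $Z$ and \eqref{alg}, and $\Sigma>0$ follows from \eqref{Sigma}.

For the last claim it suffices to treat the right side. For $t>0$ we may use $(t,H,S)$ as coordinates. By \eqref{V} and \eqref{matrix}, the points with $H=S=0$ form a curve of equilibria with eigenvalues $0$, $-2X$ and $2NX$. The stable eigenvector has a nonzero $H$-component. So exactly one orbit in $\{H>0\}$ converges to each of these equilibria. For $t=\kappa$ it is the orbit of $\varphi_*$, which lies on $\cC$.
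\end{proof}

\begin{lemma}\label{nochar}
Let $\gamma>2$. Let $\varphi$ be a homogeneous $C^2$ solution on $\{\beta_1\le\beta<\beta_2\}$ with $u>0$ and $h>0$. If $\Sigma>0$ near $\beta_2$, then $\Sigma>0$ on $[\beta_1,\beta_2)$.
\end{lemma}

\begin{proof}
Otherwise let $\beta_0$ be the largest zero of $\Sigma$. By \eqref{ddbeta}, the arc $\beta>\beta_0$ is an orbit of $\cV$ that converges to a point of $\cS$ as $\tau\to-\infty$. Since $N<1$, the matrix in \eqref{matrix} converges to a matrix with nonreal eigenvalues. Hence the nonzero vector $(S,E)$ turns around the origin infinitely often.

By \eqref{Sigma}, $\Sigma$ is a linear form in $(S,E)$ whose coefficients converge. The limit form is nonzero, because $J>0$ on $\cS$ by \eqref{SE}. So $\Sigma$ changes sign on the arc, which is a contradiction.
\end{proof}

The equation is elliptic where $F=H-N(1+t^2)$ is positive, and hyperbolic where $F$ is negative.

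\begin{lemma}\label{sonic}
Let $\gamma>2$. At a point outside $\cS$ where $F=\dot F=0$, we have $\ddot F<0$.
\end{lemma}

\begin{proof}
We have $\dot F=-2(HE+NtS)$. At the given point, \eqref{SE} therefore gives
\[
E=-\frac{tS}{1+t^2},\qquad S=\frac{Nn^2t^2(1+t^2)^2}{1+nt^2}.
\]
Since the point is not on $\cS$, we have $S>0$. Using \eqref{matrix}, we find
\begin{align*}
-\frac{\ddot F}{2NS}&=\frac{(1-nt^2)S}{1+t^2}+(1+t^2)\bigl(n(1-N)+Nn^2t^2\bigr)\\
&=n(1+t^2)\Bigl(1-N+\frac{2Nnt^2}{1+nt^2}\Bigr)>0.\qedhere
\end{align*}
\end{proof}

\section{Classification of corner flows}

\subsection{Uniqueness for \texorpdfstring{$\gamma>2$}{gamma>2}}

\begin{proposition}\label{unique}
If $\gamma>2$, every corner flow equals $\varphi_*$.
\end{proposition}

\begin{proof}
On the sides the velocity is tangent and nonzero, so $u>0$ there. By Lemmas~\ref{upos}, \ref{side} and~\ref{nochar}, we have $u>0$ and $\Sigma>0$ in the open wedge. So the flow is a single orbit of $\cV$, and $\tau$ increases with $\beta$. If the orbit meets $\cC$, it lies in $\cC$, and then $\varphi=\varphi_*$ by \eqref{quad}.

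Suppose that it does not meet $\cC$. Then $m_\pm\ne0$ by Lemma~\ref{side}. Let $\omega(t)\in(-\pi,\pi)$ be the angle for which $(\sin\omega,\cos\omega)$ is a positive multiple of $(2t,1-nt^2)$. It has the sign of $t$, and $W$ is a positive multiple of $\sin(\beta-\omega)$. Near either side, $\beta$ and $\omega$ have the same sign, so there $W$ has the sign of $\beta-\omega$.

Let $\epsilon$ be the sign of $m_+$. By Lemma~\ref{side}, the inequalities
\begin{equation}\label{cone}
\epsilon(\beta-\omega)>0,\qquad \epsilon Z>0
\end{equation}
hold near the right side. They cannot both hold near the left side, where $W$ and $Z$ have opposite signs. Let $\beta_0$ be the largest angle at which one of them fails.

\emph{Case 1: $Z=0$ at $\beta_0$.} Then $W\ne0$, and we claim that $\epsilon W>0$. This is clear if $|\beta-\omega|<\pi$. Otherwise $\epsilon\beta>0>\epsilon\omega$, so $\epsilon X>0>\epsilon t$. The claim then follows from the second identity in \eqref{alg}. By \eqref{Zdot}, $\epsilon\dot Z<0$ at $\beta_0$. This contradicts $\epsilon Z>0$ for $\beta>\beta_0$.

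\emph{Case 2: $\epsilon Z>0$ and $\beta=\omega$ at $\beta_0$.} Then $W=0$, $\mu>0$ and $1-nt^2>0$. By \eqref{Wdot}, $\epsilon\dot W\le0$ on the surface $\{W=0\}$ near this point. Hence $\epsilon\dot W\le C|W|$ in a neighborhood. Gronwall's inequality gives $\epsilon W\le0$ for $\beta$ slightly larger than $\beta_0$, which contradicts \eqref{cone}.
\end{proof}

\subsection{A continuum of angles for \texorpdfstring{$\gamma<2$}{gamma<2}}

\begin{proposition}\label{family}
If $1<\gamma<2$, then for every $\kappa'$ close to $\kappa$ there is a corner flow with $\kappa_\pm=\kappa'$.
\end{proposition}

\begin{proof}
On $\cC$ we have
\begin{equation}\label{onC}
(S,E)=q\cdot\Bigl(\frac H{N+1},\frac{(n+2)t}2\Bigr),\qquad \Sigma=2\Lambda^2(1+nt^2)S .
\end{equation}
Since $N>1$, the function $q$ has a simple zero $t_c\in(0,\kappa)$, with $t_c^2=(N-1)/(n(N+1))$. So $\cC$ meets $\cS$ at a point $Q_*$ with $t=t_c$. By Lemma~\ref{disc}, the matrix in \eqref{matrix} has the eigenvalues
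\[
\lambda_1=2nt_cH>0,\qquad \lambda_2=(N+2)\lambda_1
\]
at $Q_*$. By \eqref{onC}, $\mathrm dS/\mathrm dt=\lambda_1$ along $\cC$ at $Q_*$. Hence the direction of $(S,E)$ along $\cC$ tends to the eigenline of $\lambda_1$.

\emph{Step I: orbits near $Q_*$.} By \eqref{matrix}, $(S,E)$ decays exponentially as $\tau\to-\infty$, uniformly near $Q_*$. Since $|\cV|\le C|(S,E)|$, every backward orbit starting close to $Q_*$ converges exponentially to a point of $\cS$. This point depends continuously on the initial point.

A narrow cone about the eigenline of $\lambda_1$ is invariant for \eqref{matrix} in backward time, and $\Sigma\ne0$ in this cone by \eqref{onC}. For an orbit in the cone, the direction of $(S,E)$ converges to the eigenline of the smaller eigenvalue at the limit point $Q$. Both $\cV$ and $\Sigma$ are linear in $(S,E)$. So the right side of \eqref{ddbeta} has a limit that depends only on $Q$. Thus two such orbits with the same limit, and with opposite signs of $\Sigma$, join to form a $C^1$ function of $\beta$.

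\emph{Step II: outer arcs.} For $\kappa'$ close to $\kappa$, take the stable curve in $\{H\ge0\}$ of the equilibrium $t=\kappa'$, $H=S=0$, as in the proof of Lemma~\ref{side}. Near this equilibrium it is $C^1$-close to $\cC$. So it is a graph over $\beta$, with $H'\ne0$ at its end. In backward time it follows $\cC$, enters the cone of Step~I with $\Sigma>0$, and converges to a point $Q(\kappa')\in\cS$. Moreover, $Q(\kappa')\to Q_*$ as $\kappa'\to\kappa$.

\emph{Step III: inner arcs.} For small $z$, start at $t=0$, $W=0$, $Z=z$, so that $X=0$. The backward orbit follows $\cC$, enters the cone with $\Sigma<0$, and converges to a point $\widetilde Q(z)\in\cS$. The map $\widetilde Q$ is continuous, and $\widetilde Q(0)=Q_*$. We claim that its image contains a neighborhood of $Q_*$ in $\cS$.

Let $z\neq0$ have sign $\epsilon$. By \eqref{Zdot} and \eqref{Wdot}, the field $-\cV$ points weakly into the quadrant $\{\epsilon W\ge0,\ \epsilon Z\ge0\}$ near this part of $\cC$. So the orbit stays in the quadrant.

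Suppose that $\widetilde Q(z)=Q_*$. Since $\cC$ is invariant, $(W,Z)$ solves a linear system whose matrix $B$ is a smooth function of the point. By Lemma~\ref{WZ},
\[
B(Q_*)=\begin{pmatrix}b_1&-b_2\\-b_3&b_4\end{pmatrix}\qquad\text{with } b_2,b_3,b_4>0 .
\]
This matrix is singular, because $Q_*$ is a limit of equilibria that do not lie on $\cC$. So $(b_4,b_2)$ is a left null vector. The function $\ell=\epsilon(b_4W+b_2Z)$ is positive along the orbit, and it is comparable to $|(W,Z)|$ in the quadrant. It satisfies
\[
|\dot\ell|\le C|B-B(Q_*)|\,\ell .
\]
The factor $|B-B(Q_*)|$ is integrable in $\tau$, so $\ell$ cannot tend to zero. This contradiction shows that $\widetilde Q(z)\neq Q_*$.

On $\cS$ we have $Z=-qH/(2N)$ by \eqref{alg}, and this changes sign at $Q_*$. Hence positive and negative $z$ give limits on opposite sides of $Q_*$. The claim follows by continuity.

\emph{Step IV: matching.} Choose $z$ with $\widetilde Q(z)=Q(\kappa')$, and join the two arcs by Step~I. The map $(t,H,X)\mapsto(-t,H,-X)$ reverses $\cV$ and fixes the initial point of the inner arc. So the curve extends smoothly to $\beta<0$ by reflection. It satisfies \eqref{forms}, and it defines the required corner flow.
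\end{proof}

\section{The blow-up analysis}

Let the origin be a regular stagnation point. By \eqref{bounds}, every sequence $\lambda\to0^+$ has a subsequence along which $(\varphi_\lambda,\eta_\lambda)$ converges. The convergence is smooth up to the surface away from the origin, in the coordinates $(x,y-\eta_\lambda(x))$. The limit $(\varphi_0,\eta_0)$ solves \eqref{fbp} and satisfies \eqref{bounds} in all of $\Omega_0=\{y>\eta_0(x)\}$. Since $\nabla h$ is bounded, $h$ is comparable to the distance from the surface.

\subsection{Nonexistence of horizontal tangents}

\begin{lemma}\label{rest}
If $\eta_0$ vanishes on a half-line $\{\pm x>0\}$, then $\varphi_0\equiv0$ and $\eta_0\equiv0$.
\end{lemma}

\begin{proof}
On that half-line $\nabla\varphi_0=0$, so $\varphi_0=0$. Since $L_0\varphi_0=0$, Lemma~\ref{indicial} shows that $\varphi_0$ is flat there. Hence the stream function satisfies $\psi_0(\pm1,y)=O(y^l)$ for every $l$.

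Since $u\ge0$, the function $\psi_0$ is a nonnegative solution of $\operatorname{div}(\rho^{-1}\nabla\psi_0)=0$. This equation is uniformly elliptic on each ball whose radius is half the distance from its center to the surface. If $\psi_0\not\equiv0$, a chain of Harnack inequalities gives $\psi_0(\pm1,y)\ge cy^C$ for small $y$, which is impossible. So $\psi_0\equiv0$. Then $\varphi_0\equiv0$ and $h=y$, which forces $\eta_0\equiv0$.
\end{proof}

\begin{proposition}\label{nondeg}
For every $\gamma>1$, some blow-up limit is not identically zero.
\end{proposition}

\begin{proof}
Suppose that all blow-up limits vanish. Then $\lambda^{-N}\rho(\lambda\,\cdot)\to y^N$ smoothly on compact subsets of $\{y>0\}$. By the strong maximum principle, $m(\lambda)=\psi(0,\lambda)$ is positive. By Harnack's inequality, the functions $\psi(\lambda\,\cdot)/m(\lambda)$ converge along subsequences to positive solutions $\Psi$ of
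\[
\operatorname{div}(y^{-N}\nabla\Psi)=0\quad\text{in }\{y>0\},\qquad \Psi(0,1)=1 .
\]
These limits satisfy $\Psi\ge c_N>0$ on $[-1,1]\times\{1\}$.

The function $y^{N+1}\bigl(\frac12-x^2+\frac{y^2}{N+3}\bigr)$ solves the same equation. On the boundary of $(-1,1)\times(0,1)$ it is at most $1$ where $y=1$, and it is nonpositive elsewhere. The maximum principle gives $\Psi(0,\theta)\ge\frac12c_N\theta^{N+1}$ for $0<\theta<1$.

Fix $\theta$ so small that $\frac12c_N>\theta^{1/4}$. Then $m(\theta\lambda)\ge\theta^{N+5/4}m(\lambda)$ for all small $\lambda$. Iterating this contradicts the bound $m(\lambda)\le C\lambda^{N+3/2}$, which follows from \eqref{bounds}.
\end{proof}

\subsection{Homogeneity of blow-up limits}

We call a function on a strip $[0,\delta]\times\R$ \emph{uniformly smooth} if it is bounded together with each of its derivatives. The following lemma is proved in Appendix~\ref{appB}.

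\begin{lemma}\label{uc}
Let $V(s,\sigma)$ be uniformly smooth and flat on $\{s=0\}$. Suppose that
\[
(\partial_s+a\partial_\sigma)^2V+KV_{\sigma\sigma}=b_2V_s+b_1V_\sigma+b_0V ,
\]
where $a$ is uniformly smooth. Assume one of the following, with $k\ge c>0$ uniformly smooth:
\begin{enumerate}
\item[(a)] $K=-k/s$, and the functions $sb_i$ are uniformly smooth;
\item[(b)] $K=-s^mk$ with $m\in\{0,1,2\}$, and the $b_i$ are uniformly smooth;
\item[(c)] $K=s^mk$ with $m\in\{0,1\}$, and the $b_i$ are uniformly smooth.
\end{enumerate}
Then $V=0$ on $[0,\delta']\times\R$ for some $\delta'>0$.
\end{lemma}

\begin{proposition}\label{homog}
Let $\gamma>2$. If $\eta_0(x)=\kappa_+x$ for $x>0$, with $\kappa_+>0$, then $\varphi_0$ is a corner flow.
\end{proposition}

\begin{proof}
By scale invariance, $v=r\partial_r\varphi_0-\frac32\varphi_0$ solves $Lv=0$ in $\Omega_0$. Near a ray $\{\beta=\bar\beta\}$ we use the variables
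\[
s=\bar\beta-\beta,\qquad \sigma=\log r,\qquad V=r^{-3/2}v .
\]
Put $\hat h=h/r$. Let $U_1$ and $U_2$ be the components of $r^{-1/2}\nabla\varphi_0$ in the directions of increasing $s$ and $\sigma$. By \eqref{expanded}, the equation for $V$ has the principal part
\[
(\hat h-NU_1^2)V_{ss}-2NU_1U_2V_{s\sigma}+(\hat h-NU_2^2)V_{\sigma\sigma}.
\]
By \eqref{bounds}, $V$ and all the coefficients are uniformly smooth. Dividing by the coefficient of $V_{ss}$ gives the form in Lemma~\ref{uc}, with
\begin{equation}\label{aK}
a=-\frac{NU_1U_2}{\hat h-NU_1^2},\qquad K=\frac{\hat h\,(\hat h-N|U|^2)}{(\hat h-NU_1^2)^2}.
\end{equation}

\emph{Step I: the vacuum boundary.} Let $\bar\beta=\beta_+$ be the angle of the right side. There $\partial_r\varphi_0=\sqrt{2y}$, so $v=0$. By Lemma~\ref{indicial}, $V$ is flat on $\{s=0\}$. Moreover, $\hat h\ge cs$ and $U_1=O(s)$, while $\hat h=0$ and $|U|^2=2\cos\beta_+>0$ at $s=0$. So case (a) of Lemma~\ref{uc} applies, and $v=0$ in a sector next to the side.

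\emph{Step II: interior rays.} Let $(\beta_1,\beta_+)$ be the largest interval whose sector lies in $\Omega_0$ and has $v=0$. On the ray $\{\beta=\beta_1\}$ the function $\hat h$ is constant. Suppose that it is positive. Then a sector around this ray lies in $\Omega_0$. Lemmas~\ref{upos}, \ref{side} and~\ref{nochar} give $u>0$ and $\Sigma>0$ at $\beta_1$.

Take $\bar\beta=\beta_1$. The function $V$ is flat on $\{s=0\}$, because it vanishes for small $s<0$. Since $\Sigma>0$, the denominators in \eqref{aK} are bounded below for small $s$. The Taylor coefficients of $K$ at $s=0$ can be computed from the homogeneous side, so they do not depend on $\sigma$. On that side $K$ is a smooth positive multiple of $F$. By Lemma~\ref{sonic} and \eqref{ddbeta}, $K$ vanishes at $s=0$ to order at most two, and it is negative nearby if the order is two. So case (b) or (c) of Lemma~\ref{uc} applies. This contradicts the maximality of the interval.

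\emph{Step III: the left side.} We conclude that $h=0$ on the ray $\{\beta=\beta_1\}$. This ray is therefore the left half of the surface, and $\varphi_0$ is homogeneous in $\Omega_0$. The ray is not horizontal, by Lemma~\ref{rest}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (i) is Proposition~\ref{explicit}. For (ii), take the solution from Proposition~\ref{layer}, reflect it to $x\le-\frac12$, and use $\varphi_*$ in $\{|x|\le1,\ y>\kappa|x|\}$. These solutions agree on the overlaps.

We have $\psi_y=\rho u>0$ in the gas. On the curve $y=\eta(x)+\delta$, the function $\psi$ is continuous, positive, and constant for $|x|\ge4$. So it has a positive minimum $m_0$ there. For $0<m<m_0$, the streamline $\{\psi=m\}$ is a smooth graph $y=b(x)>\eta(x)$, and it is horizontal for $|x|\ge4$. We take this streamline as the bed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
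After a reflection we may assume that $\eta(x)/x\to\kappa_+\ge0$ as $x\to0^+$. Then every blow-up limit has $\eta_0(x)=\kappa_+x$ for $x>0$. Lemma~\ref{rest} and Proposition~\ref{nondeg} show that $\kappa_+>0$, which is (i).

If $\gamma>2$, Propositions~\ref{homog} and~\ref{unique} show that every blow-up limit is $(\varphi_*,\kappa|x|)$. Hence the whole family $(\varphi_\lambda,\eta_\lambda)$ converges. In particular, $\eta'(\pm\lambda)=\eta_\lambda'(\pm1)\to\pm\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Combine Propositions~\ref{explicit}, \ref{unique} and~\ref{family}.
\end{proof}

\appendix

\section{The flat correction in Proposition~\ref{layer}}\label{appA}

Put $f=\cN(\varphi^a)$, and write the equation $\cN(\varphi^a+v)=0$ in the coordinates $(x,s)$. By \eqref{expanded}, its coefficients are polynomials in $\nabla v$. When $\nabla v=0$ and $s$ is small, the coefficient of $v_{ss}$ is $s$ times a positive smooth function, that of $v_{sx}$ is $O(s)$, and that of $v_{xx}$ is $h-Nu^2\le-c$. So the equation has the form
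\begin{equation}\label{fuchs}
v_{ss}+2av_{sx}-\frac ks\,v_{xx}=\frac1s\,(\mathbf b\cdot\nabla v+gf).
\end{equation}
Here $a$, $\mathbf b$, $g$ and $k\ge c>0$ are smooth functions of $(x,s,\nabla v/s)$, for small $s$ and small $\nabla v/s$.

Replace $f$ by $\chi(s/\varepsilon)f$, where $0\le\chi\le1$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. We solve with $v=0$ for $s\le\varepsilon$. For $s\ge\varepsilon$ this is a strictly hyperbolic quasilinear equation with time $s$. It has a smooth solution, which continues as long as it stays uniformly hyperbolic and bounded in $C^2$ \cite[Section~6.4]{Ho}.

Assume that
\begin{equation}\label{boot}
|\nabla v|+|\nabla^2v|\le s^2 .
\end{equation}
Then the composite coefficients $a$, $k$, $\mathbf b$ and $g$ have bounded first derivatives. The characteristic speeds are $O(s^{-1/2})$. So $v$ is supported in $1\le x\le4$ for $s\le\delta$, with $\delta$ independent of $\varepsilon$. Define
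\[
e_l(s)^2=\sum_{i\le l}\int\Bigl((\partial_x^iv_s)^2+\frac ks(\partial_x^{i+1}v)^2\Bigr)\dd x .
\]
Apply $\partial_x^i$ to \eqref{fuchs}, multiply by $\partial_x^iv_s$ and integrate by parts.

By Moser's inequalities, each coefficient differs from its value at $\nabla v=0$ by at most $C_le_l/s$ in $H^l_x$. In the commutator and product estimates this norm is multiplied by $\|\nabla v\|_\infty$, $\|\nabla^2v\|_\infty$ or $\|f\|_\infty$, each of which is $O(s^2)$. Also $|\partial_s(k/s)|\le Ck/s^2$. We obtain
\[
e_l'\le\frac{C_l}s\bigl(e_l+\|f\|_{H^l_x}\bigr).
\]
Since $f$ is flat and $e_l=0$ near $s=0$, it follows that $e_l(s)\le C_{l,j}s^j$ for all $l$ and $j$, uniformly in $\varepsilon$.

For $l=2$, Sobolev's inequality and \eqref{fuchs} then give $|\nabla v|+|\nabla^2v|\le Cs^3$. This improves \eqref{boot} if $\delta$ is small, so the solution exists on $[0,\delta]$. The bounds for all $l$ hold on this same interval. Letting $\varepsilon\to0$ along a subsequence gives a solution of \eqref{fuchs} with the same bounds. Differentiating the equation in $s$ shows that it is smooth and flat on $\{s=0\}$. \qed

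\section{Proof of Lemma~\ref{uc}}\label{appB}

Replace $\sigma$ by the coordinate that is constant along the flow of $\partial_s+a\partial_\sigma$ and agrees with $\sigma$ at $s=0$. Then divide $V$ by $\cosh\sigma$. These changes preserve the hypotheses. So we may assume that $V$ and its derivatives decay exponentially in $\sigma$, and that
\[
V_{ss}+(KV_\sigma)_\sigma=f:=b_2V_s+b_1V_\sigma+b_0V .
\]
Norms and inner products below are those of $L^2(\R_\sigma)$.

\emph{Cases (a) and (b).} Put $e=\|V_s\|^2+\||K|^{1/2}V_\sigma\|^2+s^{-2}\|V\|^2$. We have
\[
|K_s|\le\frac{C|K|}s,\qquad |b_1|\le\frac{C|K|^{1/2}}s,\qquad |b_0|+|b_2|\le\frac Cs .
\]
Hence $e'\le Ce/s$, so $s^{-C}e$ is nonincreasing. It tends to zero as $s\to0$, because $V$ is flat. Thus $V=0$.

\emph{Case (c).} Multiplying $V$ by $\exp(-\frac12\int_0^sb_2)$, we may assume that $b_2=0$. Put
\[
I=\|V\|^2,\qquad e(s)=\int_0^s\bigl(\|V_s\|^2+\|K^{1/2}V_\sigma\|^2\bigr),\qquad Q=\|V_s\|^2-\|K^{1/2}V_\sigma\|^2 .
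\]
An integration by parts gives $|\langle f,V\rangle|\le CI$, and the Cauchy--Schwarz inequality gives $I\le se$. From the equation,
\[
\tfrac12I''=e'+\langle f,V\rangle,\qquad Q'=2\langle f,V_s\rangle-\langle K_sV_\sigma,V_\sigma\rangle .
\]
The first identity shows that $I'\ge e$ for small $s$. For such $s$ we have either $K\ge c$ or $K_s\ge c$. In both cases the second identity gives $Q'\le C(e'+I)$, and so $Q\le Ce$. Where $I>0$, it follows that
\[
I''=4\|V_s\|^2-2Q+2\langle f,V\rangle\ge\frac{(I')^2}I-CI',
\]
and therefore $(I/I')'\le C\,I/I'$.

The function $I$ is nondecreasing on a small interval $[0,\delta']$. Suppose that it does not vanish identically there, and let $s_0$ be its last zero. Then $I\le(s-s_0)e\le(s-s_0)I'$, so $I/I'\to0$ as $s\downarrow s_0$. Gronwall's inequality gives $I/I'=0$ for $s>s_0$, which is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, {\it Comm. Pure Appl. Math.} {\bf 20} (1967), 207--229.

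\bibitem{ABIL} E. Ames, F. Beyer, J. Isenberg and P.~G. LeFloch, Quasilinear symmetric hyperbolic Fuchsian systems in several space dimensions, arXiv:1205.2166.

\bibitem{AFT} C.~J. Amick, L.~E. Fraenkel and J.~F. Toland, On the Stokes conjecture for the wave of extreme form, {\it Acta Math.} {\bf 148} (1982), 193--214.

\bibitem{BL} F. Beyer and P.~G. LeFloch, Second-order hyperbolic Fuchsian systems. General theory, arXiv:1004.4885.

\bibitem{CS} D. Coutand and S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, {\it Arch. Ration. Mech. Anal.} {\bf 206} (2012), 515--616.

\bibitem{DY} L. Du and C. Yang, On the Stokes conjecture for compressible gravity waves of extreme form, arXiv:2410.04178.

\bibitem{DYZ} L. Du, C. Yang and F. Zhang, Optimal local gradient estimate for gravity water waves and its application to the Stokes conjecture, arXiv:2611.24046.

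\bibitem{F} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, {\it J. Differential Equations} {\bf 31} (1979), 53--98.

\bibitem{G} G. Guderley, Starke kugelige und zylindrische Verdichtungsst\"o{\ss}e in der N\"ahe des Kugelmittelpunktes bzw. der Zylinderachse, {\it Luftfahrtforschung} {\bf 19} (1942), 302--312.

\bibitem{Ho} L. H\"ormander, {\it Lectures on nonlinear hyperbolic differential equations}, Springer, Berlin, 1997.

\bibitem{JLM} J. Jang, J. Liu and N. Masmoudi, Waiting time solutions in gas dynamics, arXiv:2501.07831.

\bibitem{JM} J. Jang and N. Masmoudi, Well-posedness of compressible Euler equations in a physical vacuum, {\it Comm. Pure Appl. Math.} {\bf 68} (2015), 61--111.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On the implosion of a compressible fluid I: smooth self-similar inviscid profiles, {\it Ann. of Math.} (2) {\bf 196} (2022), 567--778.

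\bibitem{Pl} P.~I. Plotnikov, Proof of the Stokes conjecture in the theory of surface waves, {\it Stud. Appl. Math.} {\bf 108} (2002), 217--244; Russian original, 1982.

\bibitem{RW} A. Ramadan and S. Walsh, Compressible steady water waves, arXiv:2610.01883.

\bibitem{St} G.~G. Stokes, {\it Mathematical and physical papers}, Vol.~I, Cambridge Univ. Press, 1880, pp.~225--228.

\bibitem{V} E. V\u{a}rv\u{a}ruc\u{a}, On the existence of extreme waves and the Stokes conjecture with vorticity, {\it J. Differential Equations} {\bf 246} (2009), 4043--4076.

\bibitem{VW} E. V\u{a}rv\u{a}ruc\u{a} and G.~S. Weiss, A geometric approach to generalized Stokes conjectures, {\it Acta Math.} {\bf 206} (2011), 363--403.

\end{thebibliography}
\end{document}
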